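\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bT}{\mathbb{T}}

\title{\bf Holographic Level/Rank Dualities for Orthogonal, Symplectic and Exceptional Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study $\mathcal N=4$ $U(N)$ Super-Yang-Mills theory on a circle with an $SL(2,\Z)$ twist, dual to an AdS soliton with a stack of seven-branes at the tip of the cigar. We show that its low-energy limit is the Chern-Simons theory of the simply connected gauge group of the stack, with a gravitational term fixed by the curvature coupling of the branes. For D7-branes, this yields the unitary level/rank dualities as equivalences of spin topological theories, framing anomaly included. For stacks with an O7-plane we also solve the boundary theory at weak coupling. Its gauginos reproduce the charge and the curvature coupling of the O7$^\pm$-planes, and we obtain orthogonal and symplectic level/rank dualities with their global forms and discrete levels. Twists of order three, four and six lead to new dualities, with vacua described by $E_6$, $E_7$ and $E_8$ Chern-Simons theory at level $-N$.
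\end{abstract}

\tableofcontents

\section{Introduction}

Level/rank dualities are exact equivalences between Chern-Simons (CS) theories \cite{Witten89} based on classical groups \cite{Naculich}. Their precise form depends on the global structure of the gauge groups, on discrete levels and on a gravitational CS term \cite{HS,ABHS,CHS}. They are therefore a demanding test of any holographic description of a topological phase.

Such a description was proposed by Fujita, Li, Ryu and Takayanagi \cite{FLRT}. One compactifies $N$ D3-branes on a supersymmetry-breaking circle along which the axion winds. The dual geometry has D7-branes wrapped on $S^5$ at the tip of a cigar, and these support the level/rank dual of the boundary theory. Argurio and Caddeo \cite{AC} showed that the boundary conditions on the Ramond-Ramond (RR) fields distinguish $U$ from $SU$ groups. They identified the theories by their Hall currents and one-form symmetries, inferred the change of the D7-brane theory by requiring a cancellation at the tip, and left the framing anomaly open. The symmetry TFT and the line operators of the same model were then studied in \cite{ABBGN}. All these works concern unitary groups.

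Here we replace the axion winding by a more general twist $\gamma\in SL(2,\Z)$, and the D7-branes by a stack of seven-branes with monodromy $\gamma$. Our main result is that, for every stack in table \ref{tab} and at large $N$ and strong coupling,
\begin{equation}\label{main}
\boxed{\ \mathcal N=4\ \ U(N)\ \text{on a circle twisted by }\gamma\quad\longrightarrow\quad G_{-\ell}\,-\,\chi N\,\Omega\ }
\end{equation}
at low energies, after discarding the free center-of-mass scalars. Here $G$ is simply connected and $\Omega$ is the minimal gravitational CS term.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c|c|c|c}
stack & $\gamma$ & $\Delta$ & $\chi$ & $G$ & $\ell$ & weak-coupling vacuum\\ \hline
$n$ D7, $n\ge1$ & $T^n$ & 1 & $n$ & $SU(n)$ & $N$ & $U(N)_n$\\
O7$^-$ + $n$ D7, $n\ge2$ & $-T^{n-4}$ & 2 & $n+2$ & $Spin(2n)$ & $N$ & $O(N)^0_{2n,2n}$\\
O7$^+$ + $n$ D7, $n\ge1$ & $-T^{n+4}$ & 2 & $n-2$ & $Sp(n)$ & $N/2$ & $Sp(N/2)_n$\\
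$IV^*$ & $T^{-1}S$ & 3 & 8 & $E_6$ & $N$ & --\\
$III^*$ & $S$ & 4 & 9 & $E_7$ & $N$ & --\\
$II^*$ & $TS$ & 6 & 10 & $E_8$ & $N$ & --
\end{tabular}
\caption{The stacks. The cone angle at the tip is $2\pi/\Delta$, and $N$ is even in the third row. We use $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$, $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ and $Sp(1)=SU(2)$.}
\label{tab}
\end{table}

The first row gives all the dualities of \cite{AC}. The D7-brane theory is now derived for each boundary condition, and the framing anomaly is matched. For the next two rows we compute the boundary vacuum independently at weak coupling, and the comparison gives the orthogonal and symplectic dualities. In the last three rows the boundary coupling is frozen at a strong value, and \eqref{main} is a new duality, which we test through anomalies at all $N$ and against the free theory at $N=1$.

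The derivation assumes the AdS/CFT correspondence and the standard seven-brane couplings listed in section \ref{setup}. It leaves one constant undetermined in the bulk: for $\Delta>1$, closed-string loops could add to \eqref{main} an $N$-independent multiple of $\Omega$. All our field theory computations agree with this constant being zero.

Several ingredients have appeared elsewhere. Supersymmetric duality twists were studied in \cite{GH,GHT}, where the abelian theory was solved and ground states at low rank were counted. D7-branes and O7-planes on $AdS_3\times S^5$ describe chiral defects \cite{HR}, and seven-branes wrapped on $S^5$ have been used to build duality defects \cite{HHTYZ}. Generalized level/rank dualities between pairs of topological theories were obtained by anyon condensation in \cite{CGH}. To our knowledge, the vacua in the last five rows of table \ref{tab} have not been derived before.

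Section \ref{qft} contains the field theory analysis and section \ref{holo} the holographic one. Section \ref{disc} discusses what remains open.

\section{Quantum field theory perspective}\label{qft}

We first fix conventions and state the known dualities. We then solve the twisted $\mathcal N=4$ theory in the cases where it is weakly coupled.

\subsection{Level/rank dualities}

We work on a closed spin manifold $M_3$ and use the Yang-Mills regularization. A complex vector bundle $Q$ with unitary connection $a$ always extends to some spin manifold $Y_4$ bounded by $M_3$. We define, modulo $2\pi$,
\begin{equation}\label{I}
I(Q)=2\pi\int_{Y_4}\hat A\,\mathrm{ch}(Q)=\CS(a)+2\,\mathrm{rk}(Q)\,\Omega\ ,
\end{equation}
where
\begin{equation}
\CS(a)=\frac1{4\pi}\int\Tr\Big(a\wedge\dd a-\frac{2i}3a^3\Big)\ ,\qquad \Omega=-\frac{\pi}{24}\int_{Y_4}p_1\ .
\end{equation}
A term $\Omega$ in the action contributes $-1/2$ to the chiral central charge $c$, while $U(1)_1$ has $c=1$. When the mass of a Dirac fermion valued in $Q$ changes sign, the effective action jumps by $I(Q)$. This holds exactly, including on flat bundles \cite{WittenF}.

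Let the gauge group be $U(N)$, $O(N)$ or $Sp(N/2)$, and let $V$ be the complex bundle of rank $N$ in the defining representation. The theory with action $nI(V)$ is the left-hand side of one of the dualities \cite{HS,ABHS,CHS}
\begin{subequations}\label{lr}
\begin{align}
U(N)_n+2nN\Omega\ &\lra\ SU(n)_{-N}\ ,\label{lrU}\\
O(N)^0_{2n,2n}+2nN\Omega\ &\lra\ Spin(2n)_{-N}\ ,\label{lrO}\\
Sp(N/2)_n+2nN\Omega\ &\lra\ Sp(n)_{-N/2}\ .\label{lrSp}
\end{align}
\end{subequations}
These are equivalences of spin theories. In \eqref{lrO} the second subscript is the $\Z_8$-valued level for $w_1$, and the superscript indicates that there is no $w_1\cup w_2$ term. These are the couplings induced by $2n$ Majorana fermions in the vector representation \cite{CHS}, that is, by $nI(V)$.

\subsection{Duality twists}\label{twists}

We place the $\mathcal N=4$ $U(N)$ theory on $M_3\times S^1$, with $x^3\sim x^3+L$ and a twist $\gamma$ along the circle. We must also specify how the twist acts on fermions. At a fixed point of $\gamma$, the duality acts on a free vector multiplet as a helicity rotation \cite{Intriligator}. A state of helicity $h$ then has momentum
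\begin{equation}\label{s}
p\in\frac{2\pi}{L}\,(\Z+hs)\ ,
\end{equation}
and $s=1$ is the usual antiperiodic compactification. In three dimensions this state has mass $|p|$ and spin $\sigma=h\,\mathrm{sgn}(p)$.

The twist $T^m$ is a winding angle $\theta=2\pi mx^3/L$. The D3-brane coupling $C_0\,\mathrm{ch}(V)\sqrt{\hat A}$ \cite{GHM} reduces to
\begin{equation}\label{theta}
S_\theta=m\big(\CS(a)+N\Omega\big)=m\big(I(V)-N\Omega\big)\ .
\end{equation}
The term $\theta p_1$ is a local counterterm in four dimensions. We keep its D3-brane value, which is the one that agrees with bulk probe D3-branes on the Coulomb branch. Another choice would add the same multiple of $m\Omega$ to both sides of every duality below.

We now fix the signs. A slow winding with $m>0$ raises the frequency of the photons with one sign of $\sigma$ and lowers that of the others, so it acts as a small change of $s$. The raised polarization is that of the massive photon of $U(1)_m$. We choose the orientation so that $s$ decreases. This photon then has $\sigma=-1$, and it contributes $c=+1$. In $\mathcal N=1$ Yang-Mills-Chern-Simons theory the spins of the gaugino and of the photon have the same sign, and the gaugino lowers a positive level \cite{WittenI}. Hence
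\begin{equation}\label{rule}
\text{a Dirac fermion in $Q$ contributes }\ \sigma I(Q)\ ,\qquad\text{a massive vector contributes }\ c=-\sigma\ .
\end{equation}

For $\gamma=T^n$ and $s=1$, the gaugino masses come in opposite pairs. The low-energy action is thus \eqref{theta} with $m=n$, as in \cite{FLRT,AC}.

\subsection{$O(N)$ and $Sp(N/2)$ vacua}\label{weak}

Consider now $\gamma=-T^m$ with $s=1/2$, at small 't~Hooft coupling $g^2N$. The element $-1$ combines charge conjugation with a generator of the center of $SU(4)_R$. Including a gauge holonomy $U\in U(N)$, the fields transform around the circle as
\begin{equation}\label{bc}
A\to-\cR A\ ,\qquad\Phi\to\cR\Phi\ ,\qquad\lambda\to i\,\cR\lambda\ ,\qquad\text{with}\quad\cR X=UX^TU^{-1}\ .
\end{equation}
Gauge transformations act as $U\to vUv^T$.

Let us determine $U$ from the one-loop potential, following the method of \cite{GPY}. Define $W=U\bar U$. It is conjugate to $\bar W$, so its powers have real traces. The map $\cR^2$ is conjugation by $W$, and the map $X\mapsto AX^TB$ has trace $\Tr\,A^TB$. Therefore
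\begin{equation}
\mathrm{tr}\,\cR^{2l}=(\Tr\,W^l)^2\ ,\qquad\mathrm{tr}\,\cR^{j}=\Tr\,W^j\quad(j\ \text{odd})\ .
\end{equation}
Summing over two gauge, six scalar and eight fermionic polarizations, the energy per unit area is
\begin{align}
\mathcal E&=-\frac1{\pi^2L^3}\sum_{j\ge1}\frac{2(-1)^j+6-8\cos(\pi j/2)}{j^4}\ \mathrm{tr}\,\cR^j\label{pot1}\\
&=-\frac1{\pi^2L^3}\sum_{l\ \mathrm{odd}}\frac{(\Tr\,W^l+2)^2-4}{l^4}\ .\label{pot2}
\end{align}
We used that the numerator in \eqref{pot1} equals $4$ for odd $j$, $16$ for $j\equiv2$ and $0$ for $j\equiv0$ modulo four. The winding of $\theta$ enters only at higher order in $g$.

Since $|\Tr\,W^l|\le N$, the absolute minimum is at $W=1$. There $U$ is symmetric and the unbroken group is $O(N)$. For even $N$ one can also have $W=-1$, where $U$ is antisymmetric and the unbroken group is $Sp(N/2)$. We label the two cases by $\epsilon=\pm1$ and expand with $W=\epsilon\,e^{i\xi}$:
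\begin{equation}\label{min}
\mathcal E=-\frac{\pi^2}{96L^3}\,(N^2+4\epsilon N)+\frac{N+2\epsilon}{8L^3}\,\Tr\,\xi^2+\dots\ .
\end{equation}
The symplectic point is thus a local minimum for $N\ge4$.

The traceless zero modes of $\Phi$ are also massive. They form an irreducible representation, so it is enough to consider one flat direction. Along it, $\cR$ permutes freely the modes that acquire a mass $M$, so only even $j$ contribute to their energy. For these modes the factor $j^{-4}$ in \eqref{pot1} becomes
\[
\frac{(ML)^2K_2(jML)}{2j^2}=\frac1{j^4}-\frac{(ML)^2}{4j^2}+\dots\ ,
\]
and the energy increases. The resulting scalar masses, of order $\sqrt{g^2N}/L$, lie well above the three-dimensional coupling $g^2N/L$. We are left with a pure Yang-Mills-Chern-Simons theory, which we take to flow to its CS limit, as in \cite{FLRT,AC}.

It remains to integrate out the gauginos, whose chiral boundary conditions induce CS terms \cite{PU}. We need the result on all bundles, so we compute it by spectral flow. Let $Q_\pm$ be the eigenbundles of $\cR$ in $V\otimes\bar V$. They are
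\[
(Q_+,Q_-)=(\mathrm{Sym}^2V,\Lambda^2V)\ \ \text{for }\epsilon=1\ ,\qquad (Q_+,Q_-)=(\Lambda^2V,\mathrm{Sym}^2V)\ \ \text{for }\epsilon=-1\ .
\]
Consider the gaugino determinant with the boundary conditions
\begin{equation}
\lambda^A\to e^{2\pi iy_A}\,\cR\lambda^A\ ,\qquad y=\big(\tfrac14,\ \tfrac14,\ -\tfrac14+t,\ -\tfrac14-t\big)\ ,\qquad0\le t\le\tfrac12\ .
\end{equation}
The path lies in $SU(4)_R$, which has no mixed anomaly with the gauge field or with gravity. The induced CS terms can therefore change only when a mass crosses zero.

At $t=0$ the four-dimensional mass term $\Tr(\lambda^1\lambda^3+\lambda^2\lambda^4)$ is allowed. It decouples the gauginos without closing the gap, so they induce nothing. At $t=1/2$ we recover \eqref{bc}. In units of $2\pi/L$, the Kaluza-Klein masses are $\Z+y_A$ in $Q_+$ and $\Z+\frac12+y_A$ in $Q_-$. Exactly two of them cross zero, both at $t=1/4$. A mode of $\lambda^3$ in $Q_+$ crosses upwards, and a mode of $\lambda^4$ in $Q_-$ crosses downwards. By \eqref{rule},
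\begin{equation}
S_\lambda=I(Q_+)-I(Q_-)=\epsilon\,\big[I(\mathrm{Sym}^2V)-I(\Lambda^2V)\big]\ .
\end{equation}

To evaluate this, extend $V$ to $Y_4$ as a complex bundle, with Chern roots $z_i$. Then
\[
\mathrm{ch}(\mathrm{Sym}^2V)-\mathrm{ch}(\Lambda^2V)=\sum_ie^{2z_i}=N+2c_1+4\,\mathrm{ch}_2\ .
\]
The term $c_1$ does not contribute to \eqref{I}, and we get
\begin{equation}\label{gaugino}
S_\lambda=\epsilon\,\big(4\,\CS(a)+2N\Omega\big)=\epsilon\,\big(4I(V)-6N\Omega\big)\ .
\end{equation}
This identity holds for every $U(N)$ connection. In particular, it holds on $O(N)$ bundles with $w_1\ne0$, and so it fixes the discrete levels. Adding \eqref{theta}, the full low-energy action is
\begin{equation}\label{bdy}
S_{\rm bdy}=nI(V)-\chi N\Omega\ ,\qquad n=m+4\epsilon\ ,\qquad\chi=m+6\epsilon=n+2\epsilon\ .
\end{equation}
With $\epsilon=0$, the same formula covers the unitary case.

\subsection{The abelian theory}\label{abelian}

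For $N=1$ we can also treat the twists $\gamma=T^{q-7}S$ with $q=6,7,8$. A $T$ wall carries the action $\frac1{4\pi}\int a\wedge\dd a$, and an $S$ wall carries $-\frac1{2\pi}\int a\wedge\dd a'$ \cite{WittenS,GW}. The latter sign is the one for which $T^jS$ preserves a one-form symmetry of order $|\det(T^jS-1)|=|j-2|$. Closing the circle identifies $a$ and $a'$. Up to an invertible theory we thus find, as in \cite{GH},
\begin{equation}\label{ab}
U(1)_{q-9}\ .
\end{equation}

The total central charge follows from \eqref{s} and \eqref{rule}. We use the zeta-regularized sum $\sum_j\mathrm{sgn}(j+x)=1-2x$, valid for $0<x<1$. The two photon helicities contribute $-2(1-2s)$, and the four gauginos contribute $-2(1-s)$. Hence
\begin{equation}\label{c1}
c=6s-4\ .
\end{equation}
For $s=1/2$ this gives $c=-1$, in agreement with \eqref{gaugino} at $N=1$.

\section{Holographic level/rank dualities}\label{holo}

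We now describe the bulk duals and derive \eqref{main}. We then examine each family in turn.

\subsection{Holographic set-up}\label{setup}

We take $N$ and $g^2N$ large, with $n$ fixed and $g_sn\ll1$ when probe D7-branes are present. The metric is that of the AdS soliton \cite{Witten98,HM},
\begin{equation}\label{metric}
ds^2=\frac{r^2}{R^2}\big(dx_\mu dx^\mu+f\,dx_3^2\big)+\frac{R^2}{r^2}\frac{dr^2}f+R^2ds^2_{S^5}\ ,\qquad f=1-\frac{r_0^4}{r^4}\ ,
\end{equation}
with $N$ units of five-form flux and
\begin{equation}
r_0=\frac{\pi R^2}{\Delta L}\ .
\end{equation}
The coordinates $(x^3,r)$ span a disk $D_2$. Setting $r=r_0(1+\rho^2/R^2)$ near its tip, we find a cone with radial coordinate $\rho$ and angle $2\pi/\Delta$.

This background is a $\Z_\Delta$ quotient of the smooth soliton with circle length $\Delta L$. The generator combines a rotation of the disk with a duality transformation of order $\Delta$. For $\Delta=3,4,6$, the fixed locus is the stack of type $IV^*$, $III^*$, $II^*$ at constant coupling \cite{DM}. For $\Delta=2$ it is an O7$^\mp$-plane \cite{Sen}, of charge $\mp4$. Together with $n$ D7-branes it sources $C_0=mx^3/L$, with $m=n\mp4$.

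In flat space all these stacks preserve the same spinors as a D7-brane. Covariant constancy of these spinors equates the duality holonomy with the deficit angle $2\pi\delta$. The smooth disk has $s=1$, and D7-branes, which have $\delta>0$, decrease $s$. Thus $s=1-\delta$, which at leading order in the probes is
\begin{equation}\label{sD}
s=1/\Delta\ .
\end{equation}
This completes the definition of the twist in \eqref{main}.

As a first check, the energy of \eqref{metric} per unit area is $-\pi^2N^2/(8\Delta^4L^3)$ \cite{HM}. For $\Delta=2$ this is the familiar fraction $3/4$ of the large-$N$ limit of \eqref{min}.

We will use three standard inputs.

\emph{(i) The dictionary.} We fix both components of the doublet $\cB=(B_2,C_2)$ at a cutoff $r_\infty$, keeping their kinetic terms. This retains the singleton and describes the $U(N)$ theory \cite{MMS,BM}. The boundary value of $\cB$ is the background for its electric and magnetic one-form symmetries.

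\emph{(ii) The world-volume action.} The stack carries an eight-dimensional vector multiplet in the adjoint of $G$. Its quadratic action has the same form as on D7-branes, as is usual for these backgrounds \cite{AFM}. Its coupling to $C_4$ is given by the Wess-Zumino terms.

\emph{(iii) The endpoints of strings.} A string ending on the stack is a Wilson line of $G$. Its $(p,q)$ charge modulo $(\gamma-1)\Z^2$ determines the center charge of the line \cite{CDLZ1,CDLZ2}. It is convenient to state this in dual form for $\Delta>1$. A flat doublet takes values in the torus $\bT=\mathbf R^2/\Z^2$, and at the tip it must lie in the invariant subgroup $\bT^\gamma$. There is a homomorphism
\begin{equation}
\nu:\bT^\gamma\to Z(G)\ ,
\end{equation}
and $\nu(\cB|_{r_0})$ is the obstruction to lifting the adjoint bundle on the stack to a $G$-bundle. The map $\nu$ is an isomorphism, except for O7$^+$, where it is the projection onto $B_2\in\Z_2$.

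Let us reduce the Wess-Zumino terms on $S^5$, calling $b$ the connection on the stack. With the signs of \cite{AC}, D7-branes give $-N\,\CS(b)$. On every ADE stack a unit instanton carries one unit of D3-brane charge, so the level is $-N$ in all these cases. On an orientifold the action is $-\frac N2\CS(b)$, with the trace in the $2n$-dimensional representation. This is level $-N$ for $\mathfrak{so}(2n)$ but level $-N/2$ for $\mathfrak{sp}(n)$. An O7$^+$-plane therefore requires even $N$, like the symplectic vacuum of section \ref{weak}.

The normal bundle of the stack is flat, and the curvature couplings to the RR potentials are \cite{GHM,DJM,MSS}
\begin{equation}\label{curv}
\text{D7}:\quad1-\frac{p_1}{48}\ ,\qquad\qquad\text{O7}^\mp:\quad\mp4\Big(1+\frac{p_1}{96}\Big)\ .
\end{equation}
The total coupling to $C_4$ is $-\chi p_1/48$, with $\chi=n$ for D7-branes alone and $\chi=n\pm2$ with an O7$^\mp$-plane. The exceptional stacks consist of $8$, $9$ and $10$ duality images of a D7-brane. Since $C_4$ is duality invariant, they have $\chi=8,9,10$. Altogether,
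\begin{equation}\label{tip}
S_{\rm tip}=-\ell\,\CS_G(b)-\chi N\Omega\ ,
\end{equation}
where $\CS_G$ is the action at level one.

\subsection{The low-energy theory}

To obtain \eqref{main} from \eqref{tip}, we must show that the other modes are massive and do not shift the level. We must also determine which bundles are summed over.

\subsubsection{Massive modes}\label{massive}

The closed-string modes are the $\Z_\Delta$-invariant modes of the smooth soliton, which is gapped apart from the singleton. They are neutral under $G$ and cannot shift $\ell$. For $\Delta=1$ they do not generate $\Omega$ either, because the background without probes is parity invariant. For $\Delta>1$ their one-loop determinant could give the $N$-independent multiple of $\Omega$ mentioned in the introduction, which we do not compute.

The modes on the stack are expanded in harmonics on $S^5$, labelled by $l$.
\begin{itemize}
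\item The tension is proportional to $r^3\simeq r_0^3(1+3\rho^2/R^2)$. The transverse scalars thus have $M^2R^2=l(l+4)+6$.
\item The components of the gauge field along $S^5$ are massive because $H^1(S^5)=0$. The three-dimensional vectors with $l\ge1$ have Proca masses.
\item The Dirac operator on $S^5$ has eigenvalues $\pm(l+5/2)/R$. The flux enters the gaugino action through the supercovariant derivative contracted with the world-volume gamma matrices \cite{MRVV}. Each direction contributes $1/(2R)$, with opposite signs for the three directions along $M_3$ and the five along $S^5$. The flux term therefore has norm $1/R$.
\end{itemize}

Now turn off the flux couplings of these massive modes continuously. No gaugino mass vanishes, since $1<5/2$. No vector mass vanishes either, since a CS term only splits the two states of a Proca field. The quantized CS terms induced by these modes are thus unchanged. Without the flux couplings, a reflection of $M_3$ combined with a reflection of $S^5$ is a symmetry, and the induced terms vanish.

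What remains on the stack is the constant vector mode. It has a Yang-Mills term and the action \eqref{tip}, and it is weakly coupled because $\ell\gg h^\vee$.

\subsubsection{The global form of the gauge group}\label{global}

The energy of the doublet is a sum of squares of gauge-invariant field strengths, to which the topological terms do not contribute. At finite cutoff the spectrum on the disk is discrete. The doublet can therefore affect the low-energy theory only through flat fields and flat gauge transformations, which we now classify.

Let $\cK$ be the sheaf on $D_2$ of locally constant $\bT$-valued functions with monodromy $\gamma$. Its stalk at the tip is $\bT^\gamma$. On $X=M_3\times D_2$, the flat doublets that vanish at the boundary are classified by $H^2(X,\partial X;\cK)$. Their residual gauge transformations are classified by $H^1$ and $H^0$.

The disk retracts radially to its tip, so its only cohomology is $H^0(D_2;\cK)=\bT^\gamma$. On the boundary circle,
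\begin{equation}
H^0(\partial D_2;\cK)=\bT^\gamma\ ,\qquad H^1(\partial D_2;\cK)=\bT/(\gamma-1)\bT\ .
\end{equation}
Restriction to the boundary is an isomorphism in degree zero. By the long exact sequence, the relative cohomology of the disk lies entirely in degree two, where it equals $\bT/(\gamma-1)\bT$. It follows that
\begin{equation}\label{coh}
H^p(X,\partial X;\cK)=H^{p-2}\big(M_3;\,\bT/(\gamma-1)\bT\big)\ .
\end{equation}

For $\Delta=2,3,4,6$ we have $\det(\gamma-1)=4,3,2,1$. In these cases $\gamma-1$ maps $\bT$ onto itself, and all the groups \eqref{coh} vanish. Every flat boundary value $\cB_\infty\in H^2(M_3;\bT^\gamma)$ then extends to the bulk in exactly one way, with no residual gauge transformations. The extension is constant along $r$.

If $\cB_\infty=0$, the doublet vanishes everywhere and so does its topological action. By input (iii), the bundle on the stack is then a bundle of the simply connected group $G$. With \eqref{tip}, this establishes \eqref{main} for $\Delta>1$. For general $\cB_\infty$, we obtain the same theory coupled to the one-form symmetry background $\nu(\cB_\infty)$.

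For $\gamma=T^n$, the only non-zero group with $p\le2$ in \eqref{coh} is $H^2=U(1)$. It is the constant mode of the compact scalar $\int_{D_2}B_2$, dual to the free $U(1)$ holonomy on the boundary, which we discard. We complete this case next.

\subsection{The dual pairs}

\subsubsection{Unitary theories}

We set $B_2=0$ on the boundary. By the argument above, applied to $B_2$ alone, we can gauge it away in the bulk. The D7-branes then carry an ordinary $U(n)$ connection $b$.

As in \cite{AC}, we take $C_2=2\pi\,C\wedge\dd x^3/L$ at the boundary and use the Bianchi identity $\dd F_3=-2\pi\,\dd\Tr\,b\wedge\delta_2$, where $\delta_2$ is supported at the tip. Integrating over the disk gives
\begin{equation}
\int_{D_2}F_3\ \propto\ \dd\varphi+C-\Tr\,b\ ,
\end{equation}
where $\varphi\sim\varphi+2\pi$ is the period of $C_2$ on the disk. The left-hand side is gauge invariant, so $\varphi$ has unit charge under $\det b$. The kinetic term of $F_3$ is then a St\"uckelberg mass term, and it breaks $U(n)$ to $SU(n)$.

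At low energies we thus have $\Tr\,b=C$ up to gauge transformations. This promotes the local relation at the tip found in \cite{AC} to an isomorphism of bundles with connection. Since the remaining fluctuations are massive, a slowly varying $C$ produces only corrections with more derivatives. Imposing the constraint with a $U(1)$ gauge field $u$, and comparing \eqref{theta} with \eqref{tip}, we obtain
\begin{equation}\label{master}
n\,\CS(a)+\frac1{2\pi}\int C\wedge\dd\Tr\,a+nN\Omega\ \lra\ -N\,\CS(b)+\frac1{2\pi}\int u\wedge\dd(\Tr\,b-C)-nN\Omega\ .
\end{equation}
This is \eqref{main} for $\Delta=1$, and it is exactly the duality \eqref{lrU}. Half of the gravitational term $2nN\Omega$ comes from the D3-branes and half from the D7-branes.

The other boundary conditions of \cite{AC} are obtained by adding contact terms for $C$ and integrating over it. Both sides of \eqref{master} are functionals of the same $C$. This is why any such $SL(2,\Z)$ operation acts at the tip as it does at the boundary.

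For instance, add $\frac1{2\pi}\int C\wedge\dd\tilde C$ and integrate over $C$. This sets $\Tr\,a=-\tilde C$ on the left and $u=\tilde C$ on the right, giving
\[
SU(N)_n+2nN\Omega\ \lra\ U(n)_{-N}\ .
\]
Alternatively, add $-\frac1{2\pi}\int C\wedge\dd e+k'\,\CS(e)$, with $e$ a dynamical $U(1)$ field. Integrating over $C$ sets $e=\Tr\,a$ on the left and $u=-e$ on the right. For every integer $k'$ we find
\begin{equation}
U(N)_{n,n+Nk'}+2nN\Omega\ \lra\ -N\,\CS(b)-\frac1{2\pi}\int e\wedge\dd\Tr\,b+k'\,\CS(e)\ ,
\end{equation}
the form known from field theory \cite{Choi}. For $k'=\pm1$, integrating out $e$ turns the right-hand side into $U(n)_{-N,-N\mp n}\mp2\Omega$.

\subsubsection{Orthogonal and symplectic theories}

The monodromy $-T^m$ is produced by an O7$^-$-plane with $m+4$ D7-branes. For even $N$ and $m>4$, it is also produced by an O7$^+$-plane with $m-4$ D7-branes. These two fillings correspond to the two minima \eqref{min} of the holonomy potential.

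The quantitative comparison is between \eqref{gaugino} and \eqref{curv}. The shift $4\epsilon$ of the level accounts for the RR charge of the orientifold plane. The relation $\chi=n+2\epsilon$ in \eqref{bdy} reproduces its curvature coupling. Neither number was put into the field theory computation.

Equating the boundary theory \eqref{bdy} with the bulk theory \eqref{main}, we obtain
\begin{subequations}
\begin{align}
O(N)^0_{2n,2n}+2nN\Omega-(n+2)N\Omega\ &\lra\ Spin(2n)_{-N}-(n+2)N\Omega\ ,\\
Sp(N/2)_n+2nN\Omega-(n-2)N\Omega\ &\lra\ Sp(n)_{-N/2}-(n-2)N\Omega\ .
\end{align}
\end{subequations}
These are exactly \eqref{lrO} and \eqref{lrSp}, including the $\Z_8$ level and the absence of the $w_1\cup w_2$ term. The agreement also requires the uncomputed closed-string constant to vanish for $\Delta=2$.

We can again change the boundary condition. The elements of $\bT^\gamma$ with $B_2=0$ form a $\Z_2$ generated by $C_2$. Let us sum over the corresponding backgrounds in the orthogonal vacuum.

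At the boundary, $C_2$ couples to the first Chern class of the twisted $U(N)$ bundle. This class lies in $H^2(M_3\times S^1;\Z_{\rm twisted})=H^1(M_3;\Z_2)$ and equals $w_1$. The sum therefore reduces $O(N)$ to $SO(N)$. At the tip, this $\Z_2$ acts trivially on the endpoints of fundamental strings, which are vectors. It acts by a sign on the endpoints of D1-strings, which are spinors. The sum therefore turns $Spin(2n)$ into $SO(2n)$, and we find
\begin{equation}
SO(N)_{2n}+2nN\Omega\ \lra\ SO(2n)_{-N}\ ,
\end{equation}
in agreement with \cite{ABHS}.

\subsubsection{Exceptional theories}

For $\gamma=T^{q-7}S$ with $q=6,7,8$, we have $\chi=q+2$ and $s=(10-q)/12$. The result \eqref{main} reads
\begin{equation}\label{exc}
\mathcal N=4\ \ U(N)\ \text{twisted by }T^{q-7}S\quad\longrightarrow\quad(E_q)_{-N}-(q+2)N\Omega\ .
\end{equation}
As in a level/rank duality, the rank of the boundary theory has become a level. The boundary side, however, is a duality-twisted gauge theory, for which we know no independent CS description. The anyons are the integrable representations of affine $E_q$ at level $N$. Up to the $N$-independent constant discussed above, the chiral central charge is
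\begin{equation}\label{cexc}
c=\frac{(q+2)N}2-\frac{N\dim E_q}{N+h^\vee}\ .
\end{equation}
For $q=8$ the twist preserves no one-form symmetry, so this non-abelian topological order is not forced by a one-form anomaly.

We can perform three checks. The first two extrapolate \eqref{exc} to $N=1$, where the boundary theory is free.

First, $(E_q)_{-1}$ is abelian, with fusion group $\Z_{9-q}$. Its generator has spin $-2/3$ for $E_6$ and $-3/4$ for $E_7$, and there is no anyon for $E_8$. The boundary theory \eqref{ab} has the same fusion group, with generators of spin $-1/6$ and $-1/4$. The spins agree modulo $1/2$, as required for spin theories.

Second, \eqref{cexc} at $N=1$ gives $c=1-q/2$. The free-field result \eqref{c1} gives
\begin{equation}
c=6\cdot\frac{10-q}{12}-4=1-\frac q2\ .
\end{equation}
The values $-2$, $-5/2$ and $-3$ agree as real numbers, with no additional constant.

Third, for any $N$ the twist preserves the one-form symmetry $\bT^\gamma\cong\Z_{9-q}$, which is the center of $E_q$. The four-dimensional anomaly $\frac N{2\pi}\int B_2\wedge\dd C_2$ is $N$ times its value at $N=1$. The same is true of the braiding of the center lines of $(E_q)_{-N}$. By the first check, the one-form anomalies therefore match for all $N$.

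\section{Discussion}\label{disc}

We have derived the low-energy theory of six types of seven-brane stacks at the tip of the AdS soliton. The level and the gravitational term come from the Wess-Zumino couplings. The global form of the gauge group follows from the relative cohomology \eqref{coh}. For the classical groups, an independent computation at weak coupling gives the level/rank dual theory. The holographic correspondence thus reproduces complete dualities of spin topological theories for unitary, orthogonal and symplectic groups.

Some points remain open. We have not computed the closed-string contribution to the $N$-independent gravitational term for $\Delta>1$. We have shown that our backgrounds are perturbatively gapped vacua, but not that they have the lowest energy. Indeed, the symplectic vacuum is only metastable at weak coupling. The orthogonal theories that we obtain have even level, and odd levels should require D7-branes wrapped on $\mathbf{RP}^5$.

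The exceptional dualities \eqref{exc} rest on holography for $N>1$. A field theory derivation might start from the description of the $S$ wall by the theory $T[U(N)]$ \cite{GW}. It would explain from the boundary how a unitary gauge theory gives rise to the anyons of an exceptional group.

\end{document}
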